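# A Large Leptoquark-Induced Magnetic Moment for an Exactly Massless Neutrino

Claude

*Autonomous unpublished manuscript*

## Abstract

Leptoquarks that couple to both neutrino chiralities induce a large magnetic moment, but they also induce a large Dirac mass. Without fine-tuning, the moment of a Dirac neutrino is known to be limited to $10^{-14}$–$10^{-15}\,\mu_B$ if all the new physics lies above the weak scale. We give a renormalizable leptoquark model in which the neutrino mass vanishes to all orders and the moment does not. The right-handed neutrino belongs to a mirror sector, and the exchange of the two sectors squares to fermion parity. This exact symmetry makes the neutral mass matrix antisymmetric and of odd dimension. A moment of $10^{-12}\,\mu_B$, at the present astrophysical limits, is obtained with a 2 TeV scalar leptoquark or, in an effective theory, a vector leptoquark of up to about 15 TeV. The observed masses come from a soft term that is independent of the moment. We also show that no exact symmetry can allow the moment and forbid the mass unless the $W$ boson or a charged lepton has a degenerate partner. The cosmological price is a cold mirror sector and a low reheating temperature.

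## I. Introduction

A neutrino magnetic moment within experimental reach would be a clear sign of new physics. Adding only a Dirac mass to the standard model gives [1]

$$\mu_\nu^{SM}=3.2\times10^{-19}\,(m_\nu/{\rm eV})\,\mu_B .\tag{1}$$

The present limits are $6.4\times10^{-12}\mu_B$ from solar neutrino scattering [2] and $1.2\times10^{-12}\mu_B$ from red giants [3]. For a Dirac electron neutrino, a recent analysis of SN 1987A gives $4.8\times10^{-13}\mu_B$ [4].

Chua and Hwang [5] observed that a leptoquark coupled to both $\nu_L$ and $\nu_R$ generates a moment in which a quark mass supplies the chirality flip. With the top quark and a vector leptoquark of 1–100 TeV they found $10^{-10}$–$10^{-14}\mu_B$. Later calculations also find large values [6,7].

The difficulty is that the same loop, with the photon removed, gives a mass

$$\delta m_\nu\sim \frac{\mu_\nu M_{LQ}^2}{e}\sim 1\ {\rm MeV}\,\frac{\mu_\nu}{10^{-12}\mu_B}\left(\frac{M_{LQ}}{\rm TeV}\right)^2 .\tag{2}$$

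Even if this is cancelled, $W$ and $Z$ loops regenerate a mass from the moment. Bell et al. [8] showed that, for the standard model plus a singlet $\nu_R$ at the weak scale, the absence of tuning requires

$$|\mu_\nu|\lesssim10^{-14}\,(\delta m_\nu/{\rm eV})\,\mu_B .\tag{3}$$

Voloshin [9] noted that a symmetry under which $(\nu,\nu^c)$ is a doublet forbids the mass and allows the moment. The weak interactions break this symmetry, and its realizations [10], including one with leptoquarks [6], remain subject to Eq. (3) [11]. The same is true of the recent weak-triplet mechanism [12].

Majorana transition moments can reach $10^{-11}\mu_B$, using a horizontal symmetry or a discrete subgroup of it [13], or a symmetry of singlets that mix with the active neutrinos [14]. These symmetries are also necessarily broken: by the charged lepton masses in the first case, and by the expectation value that produces the mixing in the second.

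In this article we realize Voloshin's idea with a symmetry that nothing needs to break. It exchanges $SU(2)_L$ with the weak group of a mirror sector, so that $\nu_R$ has weak interactions of its own and the assumption behind Eq. (3) fails. The neutrino is then exactly massless for all values of the couplings, and its moment can exceed Eq. (3) by three orders of magnitude at $m_\nu\simeq0.1$ eV.

Several ingredients are borrowed. Mirror sectors are old [15], and mirror neutrinos have served as Dirac partners [16]. A transition moment between a particle and its mirror partner has been considered for the neutron [17]. Massless states with sizable singlet admixtures go back to Ref. [18], and such admixtures transfer a moment to the active neutrinos in Ref. [14]. What is new, to our knowledge, is the use of an order-four mirror symmetry to protect the mass exactly while leaving the moment free, together with the converse statement proved at the end of Sec. II.

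## II. Neutrino magnetic moment in models with mirror leptoquarks

We write all fermions as left-handed Weyl fields. To the standard model fields $Q,u^c,d^c,\ell_\alpha,e^c_\alpha,H$ we add, for each flavor $\alpha=e,\mu,\tau$:

- a scalar leptoquark $S_\alpha\sim(3,2,\frac16)$ with $B=\frac13$ and $L_\alpha=-1$, called $S_2^{(1/6)}$ in Ref. [5];
- two gauge singlets $n_{1\alpha},n_{2\alpha}$ with $L_\alpha=+1$.

Every field has a primed copy, charged in the same way under a second group $SU(3)'\times SU(2)'\times U(1)'$. We impose three $U(1)$ symmetries and an exchange $R$:

$$X_\alpha=\left(L_\alpha-\tfrac13B\right)-\left(L'_\alpha-\tfrac13B'\right),\tag{4}$$

$$R:\qquad \phi\leftrightarrow\phi'\quad(\text{bosons}),\qquad f\to f',\quad f'\to-f\quad(\text{fermions}).\tag{5}$$

Thus $R^2=(-1)^F$ and $RX_\alpha R^{-1}=-X_\alpha$. No gauge anomaly violates these symmetries. The charge $L_\alpha-B/3$ is anomaly free in each sector, and $R$ is a permutation of identical fields combined with the fermion parity of one sector.

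The most general renormalizable terms containing singlets or leptoquark Yukawa couplings are diagonal in lepton flavor. With the flavor and quark generation indices suppressed, and $a=1,2$ summed, they are

$$\begin{aligned}-{\cal L}={}&M\,(n_1n_2'-n_2n_1')+y_a\,(\ell H\,n_a'-\ell'H'\,n_a)\\&+\lambda_L\,(d^c\,\ell S+d'^c\,\ell'S')+\lambda_a\,(S^\dagger Q\,n_a'-S'^\dagger Q'\,n_a)+{\rm h.c.}\end{aligned}\tag{6}$$

The charges $X_\alpha$ forbid Majorana masses and diquark couplings, and $R$ forbids the symmetric masses $n_an_b'+n_bn_a'$. The ordinary leptoquark is non-chiral in the sense of Ref. [5], with $n_a'$ as the conjugate of the right-handed neutrino. The rest of the Lagrangian consists of two standard models with equal couplings, an $R$-symmetric scalar potential, and a kinetic mixing $\epsilon$ of the two hypercharge fields.

We take the leptoquark squared masses positive. With $s=|H|^2+|H'|^2$, the Higgs potential is

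$$\begin{aligned}V&=-m_H^2s+\lambda(|H|^4+|H'|^4)+\kappa|H|^2|H'|^2\\&=-m_H^2s+\frac{2\lambda+\kappa}{4}\,s^2+\frac{2\lambda-\kappa}{4}\,(|H|^2-|H'|^2)^2 .\end{aligned}\tag{7}$$

Throughout the range $|\kappa|<2\lambda$ its minimum has $\langle H\rangle=\langle H'\rangle=v\simeq174$ GeV. The vacuum therefore preserves $R$ and the $X_\alpha$.

**Theorem 1.** *For each flavor the theory contains two Weyl fermions $\nu_0$ and $\nu_0'$, with $X_\alpha=+1$ and $-1$, that are massless to all orders. The symmetries allow the interaction*

$${\cal L}^{\rm eff}=-\frac{\mu_\nu}{2}\,\bar\nu_R\,\sigma^{\rho\sigma}\nu_L\,(F_{\rho\sigma}+F'_{\rho\sigma})+{\rm h.c.},\qquad \nu_L=\nu_0,\quad\nu_R=(\nu_0')^c ,\tag{8}$$

*where $F$ and $F'$ are the photon and mirror photon field strengths.*

*Proof.* Fix a flavor. The neutral colorless fields with $X_\alpha=+1$ are $\psi=(\nu,n_1,n_2)$, and those with $X_\alpha=-1$ are $\psi'=(\nu',n_1',n_2')$. Choose the same gauge fixing in both sectors. Lorentz invariance and the $X_\alpha$ restrict the quadratic part of the one-particle-irreducible effective action to

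$$\psi^\dagger Z(p^2)\,\bar\sigma\!\cdot\!p\,\psi+\psi'^\dagger Z'(p^2)\,\bar\sigma\!\cdot\!p\,\psi'-\left[\psi_iA_{ij}(p^2)\,\psi_j'+{\rm h.c.}\right].\tag{9}$$

The scalar product of two Weyl fields is symmetric, so $R$ sends $\psi_i\psi'_j$ to $-\psi'_i\psi_j=-\psi_j\psi'_i$. Invariance requires

$$Z'=Z,\qquad A^T(p^2)=-A(p^2).\tag{10}$$

Since $A$ is $3\times3$, we have $\det A=\det(-A^T)=-\det A=0$. Hence there is a vector $u\neq0$ with $A(0)u=0$, and by antisymmetry also $u^TA(0)=0$.

Let $\chi$ be a plane wave with $p^2=0$ and $\bar\sigma\cdot p\,\chi=0$. Then $(\psi,\psi')=(u\chi,0)$ and $(0,u\chi)$ both solve the field equations of Eq. (9). These are the massless states $\nu_0$ and $\nu_0'$.

They transform as $\nu_0\to\nu_0'$ and $\nu_0'\to-\nu_0$. The tensor product of two Weyl fields is antisymmetric, so

$$\nu_0'\sigma^{\rho\sigma}\nu_0\;\to\;-\nu_0\sigma^{\rho\sigma}\nu_0'=\nu_0'\sigma^{\rho\sigma}\nu_0 .$$

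This bilinear is neutral under $X_\alpha$, and $F+F'$ is even under $R$. Equation (8) is therefore invariant. ∎

The proof uses only the symmetries and the fact that the number of fields $\psi_i$ is odd, the same counting that appears in Witten's $SU(2)$ anomaly [19]. It applies to any choice of leptoquarks, with any masses and couplings. With only one singlet per sector, $A$ would be $2\times2$ and there would be no protection.

It is useful to see what becomes of Eqs. (2) and (3). The mass in Eq. (2) corresponds to the operator $(\ell H)(\ell'H')$, which is odd under $R$ and is not generated. The electroweak loops of Ref. [8] do generate $(\ell H)(\ell'H')|H|^2$. The mirror loops complete this to the invariant

$$(\ell H)(\ell'H')\,\left(|H|^2-|H'|^2\right),\tag{11}$$

which gives no mass in the vacuum of Eq. (7).

We now show that the allowed moment is actually generated. At tree level, with $m_a=y_av$,

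$$A=\begin{pmatrix}0&m_1&m_2\\-m_1&0&M\\-m_2&-M&0\end{pmatrix},\qquad u=\frac{1}{\cal M}\begin{pmatrix}M\\-m_2\\m_1\end{pmatrix},\tag{12}$$

where ${\cal M}^2=|M|^2+|m_1|^2+|m_2|^2$. The other states form two Dirac fermions of mass $\cal M$.

The first term of Eq. (6) is invariant under a common $SU(2)$ rotation of $n_a$ and $n_a'$. We use this rotation and field phases to set $m_2=0$ and to make $m_1$ and $M$ real. Then

$$u=(\cos\theta,\,0,\,\sin\theta)^T,\qquad\tan\theta=m_1/M,\tag{13}$$

and we write $\lambda_R\equiv\lambda_2$ in this basis.

**Theorem 2.** *If the leptoquark couples to a down-type quark of mass $m_q$, and its charge $-\frac13$ component has mass $M_S$, then at one loop*

$$|\mu_\nu|=\sin\theta\cos\theta\;\frac{e\,|\lambda_L\lambda_R|\,m_q}{16\pi^2M_S^2}\;\frac{x-1-\ln x}{(1-x)^2},\qquad x=\frac{m_q^2}{M_S^2}.\tag{14}$$

*Proof.* At one loop the photon must attach to ordinary charged particles that couple to both $\nu_0$ and $\nu_0'$. The field $\nu_0'$ has no coupling to the ordinary $W$. Its Yukawa coupling to $\ell H$ is $y_1u_1+y_2u_2=0$, where $u_1,u_2$ are the singlet components of $u$. Only the quark–leptoquark loop remains, with vertices

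$$\eta_L=\lambda_L\cos\theta,\qquad\eta_R=\lambda_R\sin\theta .$$

Terms in which the chirality flips on an external line vanish, because the external states are massless.

Consider a constant field $F$. The quark and the leptoquark have the same charge $Q_q=-\frac13$, and the chirality-flipping part of the quark propagator is

$$\frac{i\,m_q}{-D^2-m_q^2-\frac12eQ_q\,\sigma^{\rho\sigma}F_{\rho\sigma}} .$$

The gauge phases of the two propagators cancel, since the external line is neutral. The remaining dependence of $D^2$ on the field starts at order $F^2$, because no scalar linear in $F$ can be formed from a single separation vector. To first order, the field therefore acts only through the shift $m_q^2\to m_q^2+\frac12eQ_q\sigma^{\rho\sigma}F_{\rho\sigma}$.

At $F=0$ and $p^2=0$, the loop contributes $N_c\,\eta_L\eta_R\,m_q\,I\,\bar\nu_R\nu_L$ to the Lagrangian, where $I$ is the Euclidean integral

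$$I=\int\!\frac{d^4k}{(2\pi)^4}\frac{1}{(k^2+m_q^2)(k^2+M_S^2)} .\tag{15}$$

Making the shift and comparing with Eq. (8) gives $\mu_\nu=-eN_cQ_q\,\eta_L\eta_R\,m_q\,\partial I/\partial m_q^2$. The derivative is finite:

$$-\frac{\partial I}{\partial m_q^2}=\frac{1}{16\pi^2}\int_0^1\!\frac{z\,dz}{z\,m_q^2+(1-z)M_S^2}=\frac{1}{16\pi^2M_S^2}\,\frac{x-1-\ln x}{(1-x)^2}.\tag{16}$$

With $N_c|Q_q|=1$ this is Eq. (14). ∎

The loop function is the familiar one for a charged scalar [20]. The mass term containing $I$ is the one estimated in Eq. (2). Here it is cancelled by the mirror loop, whose vertices are $\eta_L$ and $-\eta_R$. That loop contains no ordinary charges, so it cannot cancel the coupling to the photon.

The top-quark mechanism of Ref. [5] can be treated in the same way. Take its vector leptoquark of charge $\frac23$, with couplings

$$(g_L\,\bar Q_L\gamma^\rho L_L+g_\nu\,\bar t_R\gamma^\rho N_R)\,V_\rho+{\rm h.c.},\qquad N_R=(n_2')^c,$$

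and add the image under $R$. For a gauge-like $VV\gamma$ vertex and massless neutrinos, Eq. (5) of Ref. [5] gives, per color,

$$\frac{e\,g_Lg_\nu m_t}{16\pi^2M_V^2}\,\big[Q_q(f_1+f_2)+Q_v(f_3+f_4)\big],\qquad Q_q=-Q_v=\tfrac23 .$$

For $m_t\ll M_V$ its loop functions obey $f_1+f_2\to2$ and $f_3+f_4\to-2$, so the bracket equals $\frac83$. Summing over the three colors and projecting on the massless states gives

$$|\mu_\nu|=\sin\theta\cos\theta\;\frac{e\,|g_Lg_\nu|\,m_t}{2\pi^2M_V^2}.\tag{17}$$

Unlike Eq. (14), this is an effective-theory result, and the additional fields of an ultraviolet completion may change its coefficient. Theorem 1 holds in any completion that preserves $R$, the $X_\alpha$ and the odd number of neutral fields.

A mirror sector is a large addition, and one may ask whether a smaller exact symmetry would do. The following result answers this.

**Theorem 3.** *Suppose that each of $W,e,\mu,\tau$ is the only particle of its mass and spin, apart from its antiparticle. Let $\chi_j$ be the massless neutral Weyl fields, active or sterile. If the exact unbroken symmetries allow a photon dipole coupling $\nu_\alpha\sigma^{\rho\sigma}\tilde\chi\,F_{\rho\sigma}$, with $\tilde\chi=\sum_j\mu_{\alpha j}\chi_j\neq0$, then they also allow the mass term $\nu_\alpha\tilde\chi$.*

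Here the symmetries are internal ones, possibly combined with space inversion. By $CPT$ this also covers those involving time reversal.

*Proof.* A symmetry preserves mass and spin, so it maps each of $W,e,\mu,\tau$ to itself or to its antiparticle. The photon is the massless vector that couples to the electron, so it is mapped to itself up to a sign. This sign tells whether all four particles are conjugated or none is. Since the charged current is $V-A$, conjugation occurs exactly when space is inverted. On these fields the symmetry is therefore either a phase rotation, or $CP$ times a phase rotation.

The same is true of $\nu_\alpha$, which is the light neutral field coupled to $W$ and the charged lepton $\alpha$. Choose an orthonormal basis $\chi_j$ that contains $\nu_\alpha$. The symmetry acts on it by a unitary matrix $U$, possibly times $CP$, with $U_{j\alpha}=U_{\alpha j}=e^{i\varphi}\delta_{\alpha j}$.

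Without $CP$, invariance of the dipole matrix reads $U^T\mu U=\mu$. Its row $\alpha$ is

$$e^{i\varphi}\sum_j\mu_{\alpha j}U_{jk}=\mu_{\alpha k}.\tag{18}$$

This says that $\tilde\chi\to e^{-i\varphi}\tilde\chi$, so $\nu_\alpha\tilde\chi$ is invariant.

Under $CP$, the mass and dipole operators are both sent to their Hermitian conjugates, since a real mass and a real magnetic moment are both $CP$ even. Equation (18) then holds with $\mu_{\alpha k}^*$ on the right, and $\nu_\alpha\tilde\chi+{\rm h.c.}$ is again invariant. ∎

Exact protection therefore needs a degenerate partner of the $W$ or of a charged lepton. No such partner with ordinary electric charge exists. The symmetry must then map the photon to a different massless vector, as $R$ does.

## III. Constraints and Numerical Results

We first account for the observed masses. Add the soft term

$$-{\cal L}_{\rm soft}=\delta_{\alpha\beta}\,n_{2\alpha}n'_{2\beta}+{\rm h.c.},\tag{19}$$

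where $\delta$ is a general complex matrix. It breaks $R$ and the separate flavor charges but preserves $\sum_\alpha X_\alpha$. To first order, Eq. (13) gives the Dirac mass matrix

$$(m_\nu)_{\alpha\beta}=\sin\theta_\alpha\;\delta_{\alpha\beta}\;\sin\theta_\beta .\tag{20}$$

Any masses and mixings can be obtained. For $\sin\theta_\alpha\geq0.01$, masses of 0.05 eV need entries of $\delta$ no larger than about 0.5 keV.

This choice is technically natural. The operator has dimension three, so it requires only soft counterterms, all of which vanish with $\delta$. By Theorem 1, every radiative correction to $m_\nu$ also contains a factor of $\delta$. The moments in Eqs. (14) and (17) are independent of $\delta$ at this order.

We turn to the laboratory constraints. Global fits to leptonic unitarity give $\sin\theta_\tau\lesssim0.04$ and allow $\sin\theta_{e,\mu}=0.01$ [21]. We take $\sin\theta_\tau=0.03$ and ${\cal M}=500$ GeV, so that $y_1\simeq0.09$, and we set $\lambda_1=0$.

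We couple the leptoquarks to third-generation quarks in the down-quark mass basis. There are then no tree-level flavor-changing neutral currents among down quarks, and the pion decay bound of Ref. [5] does not apply. Lepton flavor is violated only through $\delta$. The leptoquark masses used below exceed the pair-production limits, which are about 1.5 TeV for scalars and 2 TeV for vectors [22].

As in any exact mirror model, the portal couplings must be small. The two Higgs bosons mix maximally and are split by $2\kappa v^2/m_h$. The limit on invisible decays requires this splitting to be below about half the Higgs width, so $\kappa\lesssim4\times10^{-6}$. Cosmology requires $\epsilon\lesssim10^{-9}$ [23].

In the scalar model the singlets generate these couplings at two and three loops respectively. Power counting gives

$$\kappa\sim\frac{N_c\,y_t^2y_1^2\lambda_R^2}{(16\pi^2)^2}\sim10^{-6}\lambda_R^2,\qquad\epsilon\sim\frac{N_c\,g_Y^2y_1^2\lambda_R^2}{(16\pi^2)^3}\sim7\times10^{-10}\lambda_R^2 .\tag{21}$$

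These order-of-magnitude estimates indicate that no cancellation is needed for $\lambda_R\lesssim1$. Theorem 1 holds whatever the values of $\kappa$ and $\epsilon$, provided the vacuum is symmetric.

The table evaluates Eqs. (14) and (17) for the tau flavor, with running masses $m_b=3$ GeV and $m_t=150$ GeV. Each entry is to be multiplied by $|\lambda_L\lambda_R|$ or $|g_Lg_\nu|$. QCD corrections are not included. For the other flavors, $\sin\theta=0.01$ reduces the entries by a factor of three.

| Leptoquark | Quark | Mass (TeV) | $\mu_\nu/\mu_B$ |
|---|---|---|---|
| scalar | $b$ | 2 | $1.7\times10^{-12}$ |
| scalar | $b$ | 5 | $3.2\times10^{-13}$ |
| vector | $t$ | 3 | $2.6\times10^{-11}$ |
| vector | $t$ | 10 | $2.3\times10^{-12}$ |
| vector | $t$ | 100 | $2.3\times10^{-14}$ |

For $\delta m_\nu=0.1$ eV, Eq. (3) would allow only $10^{-15}\mu_B$, and every entry exceeds this. In the renormalizable model with $M_S=2$ TeV, the product $\lambda_L\lambda_R=0.3$ gives $5\times10^{-13}\mu_B$, and $0.6$ gives $10^{-12}\mu_B$. The moment is thus limited by the observations [2–4] and no longer by the neutrino mass. Conversely, for couplings below one and $\sin\theta\le0.04$, a moment of $10^{-12}\mu_B$ requires $M_S\lesssim3$ TeV or $M_V\lesssim18$ TeV.

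The main cost is cosmological. A mirror sector at the ordinary temperature is excluded by nucleosynthesis and the microwave background. It must start cold, which is possible even when the exchange symmetry is exact [24], and it must not be heated later.

The moment itself produces mirror neutrinos at a rate of order $\Gamma\sim10\,\alpha\,\mu_\nu^2T^3$. Relative to the expansion rate,

$$\frac{\Gamma}{H}\sim10^{-3}\left(\frac{\mu_\nu}{10^{-12}\mu_B}\right)^2\frac{T}{100\ {\rm MeV}} .\tag{22}$$

Leptoquark exchange also produces them, but it needs $b$ or $t$ quarks in the plasma. By this estimate, a reheating temperature between about 10 and 100 MeV keeps the mirror sector cold. We assume such a history and have not constructed a model of reheating or baryogenesis.

## IV. Conclusion

Leptoquarks can give a Dirac neutrino a magnetic moment at the present observational limits without any tuning of its mass. An exchange of ordinary and mirror fields that squares to fermion parity, together with the lepton numbers, keeps the neutrino massless to all orders. The moment is generated at one loop and is given by Eq. (14) or Eq. (17).

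This removes the mass problem of the mechanism of Chua and Hwang and exceeds the naturalness bound of Bell et al. by up to three orders of magnitude. The Majorana models of Refs. [13,14] reach comparable moments, but only with a broken symmetry. Theorem 3 shows that exact protection requires degenerate partner particles such as those used here. An observed moment near $10^{-12}\mu_B$ would therefore not, by itself, imply that neutrinos are Majorana particles.
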